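\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\def\fl#1{\left\lfloor#1\right\rfloor}
\def\cl#1{\left\lceil#1\right\rceil}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ds}{\operatorname{ds}}
\def\la{\lambda}
\def\ph{\varphi}

\begin{document}

\title[Dwork's lemma with denominators]{Dwork's lemma with denominators:
necessary and sufficient conditions and optimal $p$-divisibility bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krattenthaler and M\"uller gave sufficient conditions on a $p$-adic power
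series $S(z)$ for the coefficients of $\exp(S(z))$ to satisfy certain lower
bounds on their valuations. We replace the hypotheses of their main theorem
by necessary and sufficient conditions, both for the bound and for the
accompanying congruence. This comes from an extension of Dwork's lemma to
series with prescribed denominators, and we characterise the superadditive
scales of denominators for which the extension holds. We then study the best
possible bound when Dwork's congruences are assumed only below an arbitrary
degree $N$. Over the completed maximal unramified extension of $\Q_p$ we find
it for every coefficient. Over $\Q_p$ the same formula can fail. There we
obtain the exact rate of growth for all $p$ and $N$, the series which attain
it, and, unless a certain tie occurs, the optimal bound for every coefficient
in terms of an effectively computable, ultimately periodic function.
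\end{abstract}

\maketitle

\section{Introduction}

\noindent Given a finitely generated group $\Gamma$, write $h_n(\Gamma)$ for
the number of homomorphisms $\Gamma\to S_n$ and $s_n(\Gamma)$ for the number
of subgroups of index $n$. These two sequences provide the classical instance
of the identity
\begin{equation}\label{eq:HS}
H(z):=\sum_{n\ge0}\frac{h_n}{n!}z^n=\exp\big(S(z)\big),\qquad
S(z):=\sum_{n\ge1}\frac{s_n}{n}z^n.
\end{equation}
If instead $(s_n)$ is the indicator function of a set of positive integers,
then $h_n$ counts the permutations whose cycle lengths lie in that set. We fix
a prime $p$, denote the $p$-adic valuation by $v$, and ask what the numbers
$s_n$ reveal about $v(h_n)$.

The question goes back to the work of Chowla, Herstein and Moore \cite{CHM} on
involutions. Cyclic groups of prime order were treated by Grady and Newman
\cite{GN} and by Ochiai \cite{Oc}, among others, and Abelian $p$-groups of
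rank at most two by Katsurada, Takegahara and Yoshida \cite{KTY}.
Krattenthaler and M\"uller \cite{KM} placed these results in a general
framework by truncating the integrality criterion of Dieudonn\'e and Dwork,
which we now recall.

Throughout, $K$ is a complete unramified extension of $\Q_p$, with ring of
integers $\Oo$, residue field $\F$ and Frobenius automorphism $\ph$. The main
case is $K=\Q_p$, where $\ph$ is the identity. The series $S(z)$ and $H(z)$
have coefficients in $K$ and are always related by \eqref{eq:HS}. We put
$H_n=h_n/n!$ and
\begin{equation}\label{eq:D}
D(z)=\sum_{n\ge1}d_nz^n:=S(z)-\frac1pS^\ph(z^p),\qquad
d_n=\frac{s_n-\ph(s_{n/p})}{n},
\end{equation}
where $s_{n/p}=0$ if $p\nmid n$. We call the $d_n$ the \emph{defects} of
$S(z)$. They may be prescribed freely, since \eqref{eq:D} is inverted by
\begin{equation}\label{eq:inv}
S(z)=\sum_{k\ge0}p^{-k}D^{\ph^k}(z^{p^k}).
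\end{equation}

\begin{lemma}[{\cite{Di}, \cite[Lemma~1]{Dw}}]\label{lem:dwork}
We have $H(z)\in\Oo[[z]]$ if and only if $D(z)\in\Oo[[z]]$.
\end{lemma}

The main theorem of Krattenthaler and M\"uller \cite[Theorem~2]{KM} concerns
$K=\Q_p$ and integers $0\le m<l$. It gives sufficient conditions for the bound
\begin{equation}\label{eq:KM}
v(h_n)\ge e(n):=\sum_{t=1}^{l-1}\fl{\frac n{p^t}}-(l-m-1)\fl{\frac n{p^l}}
\end{equation}
and for a congruence between the quotients $h_n/p^{e(n)}$. The authors
explicitly leave the question of necessary and sufficient conditions aside.
Their second set of results \cite[Section~3]{KM} assumes that all $s_n$ are
integral and that $d_n\in\Z_p$ for $n<N$, where $N=p^l+1$ or $N=2p^l$. They
note that their bound for $N=p^l+1$ leaves room for improvement.

Since then, Takegahara \cite{Ta} has described $h_n(G)$, for finite Abelian
$p$-groups $G$, by means of $p$-adic analytic functions. The closest work to
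ours is a recent paper of Kallat \cite{Ka}. For a fixed sequence with
$s_n\in\{0,1\}$ he bounds $v(h_n)$ from below by solving a knapsack problem.
He tests for equality by a residue modulo $p$, and he obtains a locally
analytic interpolation when one item of the knapsack is strictly the most
efficient. The radius of convergence of the exponential of a given polynomial
can be computed with Witt vectors; see Pulita \cite{Pu} and Richard \cite{Ri}.

The present paper addresses both questions left by \cite{KM}. Our first main
result, Theorem~\ref{thm:main}, says that for a superadditive function $w$ the
equivalence
\[
v(H_n)\ge-w(n)\ \text{ for all }n
\quad\Longleftrightarrow\quad
v(d_n)\ge-w(n)\ \text{ for all }n
\]
holds for all $S(z)$ precisely when $w(pn)>pw(n)$ for every $n$ with $w(n)>0$.
Lemma~\ref{lem:dwork} is the case $w=0$. In particular (Theorem~\ref{thm:KM}),
the bound \eqref{eq:KM} holds for all $n$ \emph{if and only if}
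\[
v(s_n-s_{n/p})\ge v(n)-(l-m)\fl{\frac n{p^l}}
-v\left(\fl{\frac n{p^l}}!\right)\qquad\text{for all }n.
\]
The congruence of \cite{KM} then holds if and only if these inequalities are
strict for $n>p^l$. The exceptional $2$-adic bound of \cite[Theorem~6]{KM}
also has an exact criterion, which contains a quadratic term
(Theorem~\ref{thm:two}).

Section~\ref{sec:opt} treats the second question, for all primes and all $N$.
Theorem~\ref{thm:opt} gives a bound which is attained for every $n$ if $\F$ is
infinite, and which is the best superadditive one for any $\F$. It shows that
the smallest possible value of $\liminf v(h_n)/n$ is
\[
\frac1{p-1}-\max_{i\ge N,\ p\mid i}\frac{v(i)+1/(p-1)}{i},
\]
and Theorem~\ref{thm:line} identifies the series having this rate. Over $\Q_p$
the bound of Theorem~\ref{thm:opt} is not always attained
(Proposition~\ref{prop:cex}). Theorem~\ref{thm:per} determines the true
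optimum for all $n$ whenever the above maximum is reached at a single $i$. By
Section~\ref{sec:expl}, this covers $N=p^l+1$ except when $p=2$ and $l=2^t+t$
with $t\ge2$. If the maximum is reached more than once and $\F$ is finite, we
determine the optimum for infinitely many $n$, and in general only up to
$O(\log n)$. Section~\ref{sec:appl} contains two applications.

As for the methods, splitting off an integral reference series is an idea of
\cite{KTY} and \cite{KM}. The good behaviour of $\exp$ and $\log$ on ideals
with divided powers is classical (for such ideals see \cite[\S3]{BO}). The
knapsack viewpoint of Section~\ref{sec:opt} is that of \cite{Ka}, and Kallat's
method would also yield the sufficiency half of Theorem~\ref{thm:main} over
$\Q_p$. To our knowledge, the new points are the converse statements, the
characterisation of the admissible $w$, and the optimality results for the
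whole class of series.

We write $c=1/(p-1)$, and $\ds(j)$ for the sum of the digits of $j$ in base
$p$. Legendre's formula then reads
\begin{equation}\label{eq:leg}
v(j!)=\sum_{t\ge1}\fl{\frac j{p^t}}=c\,\big(j-\ds(j)\big).
\end{equation}
For any integer $t$, the congruence $x\equiv y\pmod{p^t}$ means $v(x-y)\ge t$.

\section{Necessary and sufficient conditions for $p$-divisibility}
\label{sec:iff}

\noindent A \emph{scale} is a function $w:\mathbb N_0\to\mathbb N_0$ with
$w(n+n')\ge w(n)+w(n')$ for all $n,n'$. A scale is non-decreasing and vanishes
at $0$. The set
\[
R_w=\Big\{\sum_{n\ge0}f_nz^n\in K[[z]]:\ v(f_n)\ge-w(n)\text{ for all }n\Big\}
\]
is a ring containing $\Oo[[z]]$. It is closed under $z$-adic limits, and so is
$pR_w$. In particular, its elements with constant term $1$ are units. We call
$w$ a \emph{divided-power scale} if
\begin{equation}\label{eq:PD}
w(pn)\ge p\,w(n)+1\qquad\text{whenever }w(n)>0.
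\end{equation}
The basic examples are
\begin{equation}\label{eq:wqk}
w_{q,k}(n)=k\fl{\frac nq}+v\left(\fl{\frac nq}!\right),\qquad q,k\ge1.
\end{equation}
They are superadditive because binomial coefficients are integers. They
satisfy \eqref{eq:PD} because $v((pj)!)=j+v(j!)\ge p\,v(j!)+1$ for $j\ge1$.

The proof of the following theorem uses a technical fact, which we postpone to
Lemma~\ref{lem:PD}.

\begin{theorem}\label{thm:main}
Let $w$ be a scale.

{\em (i)} If $w$ is a divided-power scale, then $H(z)\in R_w$ if and only if
$D(z)\in R_w$. If these conditions fail, then the least $n$ with
$v(H_n)<-w(n)$ is also the least $n$ with $v(d_n)<-w(n)$, and $v(H_n)=v(d_n)$
for this $n$.

{\em (ii)} If $w$ is not a divided-power scale, then neither of the conditions
$H(z)\in R_w$ and $D(z)\in R_w$ implies the other.
\end{theorem}

\begin{proof}
(i) Let $J$ be the ideal of all $\sum f_nz^n\in R_w$ such that $f_n=0$
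whenever $w(n)=0$. Suppose that $D(z)\in R_w$, and write $D=D_0+D_1$, where
$D_0$ collects the terms with $w(n)=0$. Then $D_0\in\Oo[[z]]$ and $D_1\in J$.
Let $S=S_0+S_1$ be the corresponding decomposition given by \eqref{eq:inv}. By
Lemma~\ref{lem:dwork}, the series $F=\exp(S_0)$ lies in $\Oo[[z]]$. If
$w(n)>0$ and $k\ge1$, then \eqref{eq:PD} gives
\[
w(p^kn)\ge p^kw(n)+k\ge w(n)+k+1 .
\]
Hence the terms of \eqref{eq:inv} with $k\ge1$ contribute an element of $pJ$
to $S_1$, and we have
\begin{equation}\label{eq:split}
H=F\exp(S_1),\qquad F\in1+z\Oo[[z]],\qquad S_1\equiv D_1\pmod{pJ}.
\end{equation}
By Lemma~\ref{lem:PD}, $\exp(S_1)\in R_w$. Thus $H\in R_w$.

Now let $S(z)$ be arbitrary, and suppose that $v(d_i)\ge-w(i)$ for all $i<n$.
Let $S^*(z)$ be the series with defects $d_1,\dots,d_{n-1},0,0,\dots$. By what
we have just shown, $H^*=\exp(S^*)$ lies in $R_w$. Since
$S-S^*=d_nz^n+O(z^{n+1})$, we have $H_i=H_i^*$ for $i<n$, and
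\[
H_n=H_n^*+d_n,\qquad v(H_n^*)\ge-w(n).
\]
So $v(H_i)\ge-w(i)$ for $i<n$, and $v(d_n)<-w(n)$ implies $v(H_n)=v(d_n)$.
This proves the remaining assertions.

(ii) There is an $n$ with $w(n)>0$ and $w(pn)=pw(n)$. Put $a=p^{-w(n)}$. The
series $H=1+az^n$ lies in $R_w$, but $d_{pn}=((-1)^{p-1}a^p-a)/p$ has
valuation $-w(pn)-1$. The series $D=az^n$ also lies in $R_w$, but it leads to
$H_{pn}=a^p/p!+a/p$, which again has valuation $-w(pn)-1$.
\end{proof}

\begin{lemma}\label{lem:PD}
Let $w$ be a divided-power scale, and let $J$ be as in the preceding proof. If
$f\in J$, then $f^j/j!\in J$ for all $j\ge1$, and so $\exp(f)\in1+J$.
Moreover, for $f\in J$, we have $\exp(f)\in1+pJ$ if and only if $f\in pJ$.
\end{lemma}

\begin{proof}
Let $w(n)>0$. Iteration of \eqref{eq:PD} gives $w(p^kn)\ge p^kw(n)+v((p^k)!)$.
Expanding $j$ in base $p$, and using superadditivity and \eqref{eq:leg}, we
get $w(jn)\ge jw(n)+v(j!)$. This proves the first claim for a monomial
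$f_nz^n$. The general case follows from
\[
\frac{f^j}{j!}=\sum_{j_1+j_2+\dots=j}\ \prod_n\frac{(f_nz^n)^{j_n}}{j_n!}.
\]
It follows that $f^j/j!\in p^jJ$ if $f\in pJ$. The last claim is then obtained
from the series for $\exp(f)$ and from
$\log(1+f)=\sum_{j\ge1}(-1)^{j-1}(j-1)!\,f^j/j!$.
\end{proof}

We can now give the exact form of \cite[Theorem~2]{KM}.

\begin{theorem}\label{thm:KM}
Let $K=\Q_p$, let $0\le m<l$, let $e(n)$ be as in \eqref{eq:KM}, and put
$w=w_{p^l,\,l-m}$.

{\em (i)} We have $v(h_n)\ge e(n)$ for all $n$ if and only if
\begin{equation}\label{eq:crit}
s_n\equiv s_{n/p}\pmod{p^{v(n)-w(n)}}\qquad\text{for all }n\ge1.
\end{equation}

{\em (ii)} Assume \eqref{eq:crit}, and put $Q_n=h_n/p^{e(n)}$. Then
\begin{equation}\label{eq:Q}
Q_n\equiv(-1)^lp^{-m}(s_{p^l}-s_{p^{l-1}})\,Q_{n-p^l}\pmod p
\qquad\text{for all }n\ge p^l
\end{equation}
if and only if
\begin{equation}\label{eq:crit2}
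s_n\equiv s_{n/p}\pmod{p^{v(n)-w(n)+1}}\qquad\text{for all }n>p^l.
\end{equation}
\end{theorem}

\begin{remarks}
(1) The instances $n<p^l$ and $n=p^l$ of \eqref{eq:crit} are the first two
hypotheses of \cite[Theorem~2]{KM}. The third hypothesis there requires, for
$i>p^l$ and $a=\lfloor i/p^l\rfloor$, that
\begin{equation}\label{eq:old}
v(\la_i)-v(i)\ge1-(l-m)a-\frac{p^{\fl{\log_pa}}-1}{p-1},
\end{equation}
where $\la_i$ is $s_i$ or a difference $s_i-s_{i'}$ with $i'<p^l$. The last
fraction in \eqref{eq:old} is at most $v(a!)$.

\medskip
(2) Condition \eqref{eq:old} is far from necessary. The series
$\sum_{n\ge p^l}p^{-w(n)}z^n$ lies in $J$, so its exponential satisfies
\eqref{eq:KM}, yet it violates \eqref{eq:old} for every $i>p^l$. The series
$p^{m-l}z^{p^l}+\sum_{n>p^l}p^{1-w(n)}z^n$ satisfies both \eqref{eq:crit} and
\eqref{eq:crit2}, and it violates \eqref{eq:old} whenever
$a\ge p^{\fl{\log_pa}}+p$.
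\end{remarks}

\begin{proof}[Proof of Theorem~{\em\ref{thm:KM}}]
By \eqref{eq:leg} we have $e(n)=v(n!)-w(n)$. So (i) is a special case of
Theorem~\ref{thm:main}.

For (ii), put $q=p^l$, $k=l-m$ and $\gamma=p^kd_q=p^{-m}(s_q-s_{q/p})$. For
$n=qj+r$ with $0\le r<q$, define $B_n=p^{kj}j!\,H_n\in\Z_p$. We first express
\eqref{eq:Q} in terms of the $B_n$. Let $u(n)=n!/p^{v(n!)}$, so that
$Q_n=B_nu(n)/u(j)$. It is a classical consequence of Wilson's theorem that
$u(n)$ is congruent modulo $p$ to $(-1)^{v(n!)}$ times the product of the
factorials of the digits of $n$. The digits of $n$ are those of $j$ and of
$r$, and
\[
v(n!)=v(j!)+v(r!)+j(1+p+\dots+p^{l-1}).
\]
Therefore $Q_n\equiv(-1)^{jl}u(r)B_n\pmod p$. Consequently \eqref{eq:Q} is
equivalent to
\begin{equation}\label{eq:B}
B_{qj+r}\equiv\gamma^jH_r\pmod p\qquad\text{for all }j\ge0\text{ and }0\le r<q.
\end{equation}

Now use \eqref{eq:split} to write $H=H^\flat\exp(U)$, where
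\[
H^\flat=F\exp(d_qz^q),\qquad
U=S_1-d_qz^q\equiv\sum_{n>q}d_nz^n\pmod{pJ}.
\]
Since $w(n)\ge1$ for $n\ge q$, we have
$F\equiv\sum_{r<q}H_rz^r\pmod{pR_w}$. Hence
\[
H^\flat\equiv\sum_{j\ge0}\sum_{r<q}H_r\frac{d_q^j}{j!}z^{qj+r}\pmod{pR_w}.
\]
As $p^{kj}j!$ has valuation $w(qj+r)$, the congruences \eqref{eq:B} say
exactly that $H\equiv H^\flat\pmod{pR_w}$. Since $H^\flat$ is a unit of $R_w$,
this means $\exp(U)\in1+pJ$. By Lemma~\ref{lem:PD}, the latter is equivalent
to $U\in pJ$, and this is \eqref{eq:crit2}.
\end{proof}

For integral $s_n$, the criterion consists of finitely many congruences.

\begin{corollary}\label{cor:finite}
Suppose that $s_n\in\Z_p$ for all $n$, and put $n_0=\cl{l/(l-m)}p^l$. The
following are equivalent: the bound \eqref{eq:KM} holds for all $n$; it holds
for all $n<n_0$; the congruences \eqref{eq:crit} hold for all $n<n_0$.
\end{corollary}

\begin{proof}
Let $n\ge n_0$ and $a=\lfloor n/p^l\rfloor$. Then
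$v(n)\le l+v(a!)\le w(n)$, so the congruence \eqref{eq:crit} for $n$ holds
automatically. Now apply Theorem~\ref{thm:main}(i).
\end{proof}

The bound of \cite[Theorem~6]{KM} belongs to a scale which violates
\eqref{eq:PD}. By Theorem~\ref{thm:main}(ii), the criterion has to be modified
for it. A single quadratic correction suffices.

\begin{theorem}\label{thm:two}
Let $K=\Q_2$ and $q=2^l$ with $l\ge1$, and put $w(n)=\fl{n/q}+w_{4q,2}(n)$.
Let $d_n'=d_n-\frac12d_{n/2}^2$ if $n$ is even and $2q\le n<3q$, and let
$d_n'=d_n$ otherwise. Then
\begin{equation}\label{eq:two}
v(h_n)\ge\sum_{t=1}^{l-1}\fl{\frac n{2^t}}+\fl{\frac n{2^{l+1}}}
-\fl{\frac n{2^{l+2}}}\qquad\text{for all }n
\end{equation}
if and only if $v(d_n')\ge-w(n)$ for all $n\ge1$.
\end{theorem}

\begin{proof}
By \eqref{eq:leg}, the right-hand side of \eqref{eq:two} is $v(n!)-w(n)$. So
\eqref{eq:two} says that $H\in R_w$. We use the standard Artin--Hasse
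factorisation (cf.\ \cite{Pu,Ri}). The series
$E(z)=\exp\big(\sum_{k\ge0}z^{2^k}/2^k\big)=1+z+\cdots$ is integral by
Lemma~\ref{lem:dwork}, and there are unique $a_n\in\Q_2$ with
$H(z)=\prod_{n\ge1}E(a_nz^n)$. If $v(a_n)\ge-w(n)$, then $E(a_nz^n)\in R_w$.
Furthermore, $H_n-a_n$ is the coefficient of $z^n$ in
$\prod_{i<n}E(a_iz^i)$. By induction, $H\in R_w$ if and only if
$v(a_n)\ge-w(n)$ for all $n$. It therefore suffices to prove that
\begin{equation}\label{eq:ind}
d'_n\equiv a_n\pmod{2^{-w(n)}}\qquad
\text{provided that $v(a_i)\ge-w(i)$ for all $i<n$.}
\end{equation}
Taking logarithms, we find
\begin{equation}\label{eq:ghost}
d_n=a_n+\sum_{k\ge1,\ 2^ki=n}\frac{a_i^{2^k}-a_i^{2^{k-1}}}{2^k}.
\end{equation}
If $i<q$, then $a_i\in\Z_2$ and the summand lies in $\Z_2$. Let $i\ge q$. The
term $a_i^{2^{k-1}}/2^k$ has valuation at least
$-2^{k-1}w(i)-k\ge-2^kw(i)\ge-w(n)$. The term $a_i^{2^k}/2^k$ has valuation at
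least $-w(n)$ as soon as
\begin{equation}\label{eq:gain}
w(2^ki)\ge2^kw(i)+k.
\end{equation}

We claim that $w(2i)\ge2w(i)+1$ for $i\ge3q/2$. For $i<2q$ we have $w(i)=1$
and $w(2i)=3$. For $2q\le i<4q$ we have $w_{4q,2}(i)=0$ and $w_{4q,2}(2i)=2$.
For $i\ge4q$ we use \eqref{eq:PD} for $w_{4q,2}$. This proves the claim, and
with it \eqref{eq:gain} for $i\ge3q/2$. If $q\le i<3q/2$, then
$w(4i)\ge6=4w(i)+2$, and the claim gives \eqref{eq:gain} for all $k\ge2$.

Only the case $k=1$, $q\le i<3q/2$ remains. Here $n=2i$ is even and
$2q\le n<3q$, and we obtain $d_n\equiv a_n+\frac12a_i^2\pmod{2^{-w(n)}}$. As
$i<2q$, formula \eqref{eq:ghost} shows that $d_i-a_i\in\Z_2$. Since
$a_i\in\frac12\Z_2$, it follows that
$\frac12a_i^2-\frac12d_i^2\in\frac12\Z_2$. This proves \eqref{eq:ind}.
\end{proof}

\section{Optimal bounds under truncated hypotheses, I}\label{sec:opt}

\noindent Fix $N\ge1$. Let $\Ss_N$ be the set of series $S(z)$ with
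$s_n\in\Oo$ for all $n$ and $d_n\in\Oo$ for $n<N$. Define
\[
\delta_N(n)=\max\{-v(H_n):S\in\Ss_N\}.
\]
Thus $v(h_n)\ge v(n!)-\delta_N(n)$ is the best bound which is valid throughout
$\Ss_N$.

Let $I$ be the set of multiples of $p$ which are at least $N$. For a finitely
supported family $\bj=(j_i)_{i\in I}$ of non-negative integers, put
\[
|\bj|=\sum_{i\in I}ij_i,\qquad
\nu(\bj)=\sum_{i\in I}\big(j_iv(i)+v(j_i!)\big),
\]
and define
\[
W_N(n)=\max_{|\bj|\le n}\nu(\bj),\qquad
\rho_i=\frac{v(i)+c}{i},\qquad \rho=\max_{i\in I}\rho_i .
\]
The last maximum exists because $\rho_i\to0$. We call $q\in I$ \emph{critical}
if $\rho_q=\rho$, and we write $\rho'$ for the largest $\rho_i$ with $i\in I$
not critical. Then $0<\rho'<\rho$. By \eqref{eq:leg},
\begin{equation}\label{eq:nu}
\nu(\bj)=\sum_{i\in I}\big(\rho_i\,ij_i-c\ds(j_i)\big).
\end{equation}
Moreover, $\rho_{pi}<\rho_i$ for $i\in I$, since this inequality reduces to
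$(p-1)v(i)>0$. Hence
\begin{equation}\label{eq:chain}
\text{if $q$ is critical and $k\ge1$, then $q/p^k\notin I$.}
\end{equation}

The proofs in this section rest on a parametrisation of $\Ss_N$, which is
supplied in Lemma~\ref{lem:par}.

\begin{theorem}\label{thm:opt}
Let $p$ be any prime, and let $N\ge1$.

{\em (i)} We have $\delta_N(n)\le W_N(n)$, with equality if $|\F|>n/N$. In
particular, $\delta_N=W_N$ if $\F$ is infinite.

{\em (ii)} For every $\F$, the function $W_N$ is the smallest scale which
bounds $\delta_N$ from above.

{\em (iii)} If $q$ is critical, then
\[
w_{q,v(q)}(n)\le\delta_N(n)\le\max\{0,\rho n-c\}\qquad\text{for all }n.
\]
Consequently $\delta_N(n)=\rho n-O(\log n)$, and $\delta_N(n)=\rho n-c$ for
$n=qp^k$, $k\ge0$.
\end{theorem}

\begin{proof}
For $\la=(\la_i)\in\Oo^I$, let $Z_m(\la)$ be the coefficient of $z^m$ in
$\exp\big(\sum_{i\in I}\la_iz^i/i\big)$, that is,
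\begin{equation}\label{eq:Z}
Z_m(\la)=\sum_{|\bj|=m}\ \prod_{i\in I}\frac{\la_i^{j_i}}{i^{j_i}j_i!}.
\end{equation}
The denominator of the term indexed by $\bj$ has valuation $\nu(\bj)$. We
claim that
\begin{equation}\label{eq:delta}
\delta_N(n)=\max_{m\le n}\ \max_{\la\in\Oo^I}\big(-v(Z_m(\la))\big).
\end{equation}
By Lemma~\ref{lem:par}, $H_n$ is an $\Oo$-linear combination of
$Z_0(\la),\dots,Z_n(\la)$, which gives ``$\le$''. For $m<n$, the choices $F=1$
and $F=1+z^{n-m}$ in that lemma produce $H_n=Z_n(\la)$ and
$H_n=Z_n(\la)+Z_m(\la)$. One of these has valuation at most $v(Z_m(\la))$.
This gives ``$\ge$''. Taking one $\la_i$ equal to $1$ and all others equal to
$0$, we deduce that
\begin{equation}\label{eq:low}
\delta_N(n)\ge w_{i,v(i)}(n)\qquad\text{for all }i\in I.
\end{equation}

(i) The inequality follows from \eqref{eq:Z} and \eqref{eq:delta}. Choose
$\bj$ with $m=|\bj|\le n$ and $\nu(\bj)=W_N(n)$. The polynomial
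$p^{W_N(n)}Z_m$ has coefficients in $\Z_p$, and its reduction modulo $p$ is
non-zero. Its degree in each variable is at most $n/N$. If $|\F|>n/N$, the
reduction therefore takes a non-zero value at some point with coordinates in
$\F$. Any lift $\la$ of that point satisfies $v(Z_m(\la))=-W_N(n)$.

(ii) Since $\nu(\bj+\bj')\ge\nu(\bj)+\nu(\bj')$, the function $W_N$ is a
scale. If $w\ge\delta_N$ is any scale and $|\bj|\le n$, then \eqref{eq:low}
gives $w(n)\ge\sum_iw(ij_i)\ge\nu(\bj)$.

(iii) The lower bound is \eqref{eq:low}. By \eqref{eq:nu}, we have
$\nu(\bj)\le\rho|\bj|-c$ for $\bj\ne0$, which yields the upper bound. Finally,
$w_{q,v(q)}(n)=\rho qj-c\ds(j)$ for $j=\fl{n/q}$, and the last assertions
follow.
\end{proof}

\begin{lemma}\label{lem:par}
The exponentials of the elements of $\Ss_N$ are exactly the series
\begin{equation}\label{eq:par}
H(z)=F(z)\exp\bigg(\sum_{i\in I}\la_i\frac{z^i}i\bigg),\qquad
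F\in1+z\Oo[[z]],\quad\la_i\in\Oo.
\end{equation}
For given $S\in\Ss_N$, one may arrange that $\la_i=s_i-\ph(s_{i/p})$ for all
$i\in I$ with $i/p\notin I$.
\end{lemma}

\begin{proof}
The relation $s_n=nd_n+\ph(s_{n/p})$ shows that all $s_n$ are integral if and
only if all $nd_n$ are. With Lemma~\ref{lem:dwork}, it follows that the
logarithm of \eqref{eq:par} lies in $\Ss_N$.

Conversely, let $S\in\Ss_N$. Then $d_n\in\Oo$ for $n\notin I$. Let $S_0$ have
the defects $d_n$ for $n\notin I$ and the defects $0$ for $n\in I$. By
Lemma~\ref{lem:dwork}, $F=\exp(S_0)$ is integral. Write
$S-S_0=\sum\la_nz^n/n$. Then $\la_n=\ph(\la_{n/p})$ for $n\notin I$, and
$\la_n=nd_n+\ph(\la_{n/p})$ for $n\in I$. Since $n\notin I$ implies
$n/p\notin I$, induction shows that $\la_n=0$ for $n\notin I$ and that
$\la_n\in\Oo$ for $n\in I$. The last assertion is now clear.
\end{proof}

One would like to have $\delta_N=W_N$ over $\Q_p$ as well. This is false.

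\begin{proposition}\label{prop:cex}
For $K=\Q_2$ we have $W_{96}(896)=54$ and $\delta_{96}(896)=53$.
\end{proposition}

\begin{proof}
For even $i\ge96$ we have $v(i)+1\le i/16$, with equality only for $i=96$ and
$i=128$. Indeed, $v(i)\le5$ for $96\le i<128$, and $\log_2i+1<i/16$ for
$i>128$. So $\rho=1/16$, and the critical numbers are $96$ and $128$.

Let $0<|\bj|\le896$ and $t=\sum_i\ds(j_i)$. By \eqref{eq:nu} we have
$\nu(\bj)\le56-t$. Equality holds only if $|\bj|=896$ and $\bj$ is supported
on $\{96,128\}$, that is, for
\[
(j_{96},j_{128})=(0,7),\ (4,4),\ (8,1).
\]
For these, $\nu(\bj)=53,54,54$, respectively. Any other $\bj$ with
$\nu(\bj)\ge54$ would have $t=1$ and $\nu(\bj)=54$. It would then consist of a
single entry $j_i=2^k$ with $2^k(v(i)+1)=55$, forcing $v(i)=54$, which is
impossible. Hence $W_{96}(896)=54$, and $v(Z_m(\la))\ge-53$ for $m<896$.
Furthermore,
\[
2^{54}Z_{896}(\la)\equiv\la_{96}^4\la_{128}^4+\la_{96}^8\la_{128}\equiv0
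\pmod2
\]
for all $\la\in\Z_2^I$. So \eqref{eq:delta} gives $\delta_{96}(896)\le53$, and
\eqref{eq:low} with $i=128$ gives equality.
\end{proof}

The next theorem allows for such cancellations. The expansion \eqref{eq:exp}
in its proof is of the kind used for a single series in \cite{Oc,Ka}. Here we
need it uniformly on $\Ss_N$.

\begin{theorem}\label{thm:per}
Suppose that $q$ is the only critical number. Choose $T\ge1$ such that
$(\rho-\rho')qt\ge c\ds(t)+\rho'q$ for all $t\ge T$, and put
$M=\cl{\rho'qT}$. Then, for every $K$ and all $n$,
\[
\delta_N(n)=v(q)\fl{\frac nq}+v\left(\fl{\frac nq}!\right)+\pi(n),
\]
where $0\le\pi(n)\le M$. We have $\pi(n)=0$ if $qp^M\mid n$, and
\[
\pi(n+qp^M)=\pi(n)\qquad\text{for }n\ge q(T+M).
\]
\end{theorem}

\begin{remark}
For $K=\Q_p$, every single value $\delta_N(n)$ is effectively computable.
Indeed, by Newton's interpolation formula, one may restrict $\la_i$ in
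\eqref{eq:delta} to the integers $0,1,\dots,\fl{n/i}$. Since
$c\ds(t)\le1+\log_pt$, a suitable $T$ is easily found. Theorem~\ref{thm:per}
thus reduces the determination of the entire function $\delta_N$ to a finite
computation.
\end{remark}

\begin{proof}[Proof of Theorem~{\em\ref{thm:per}}]
By \eqref{eq:low}, $\pi(n)\ge0$. Write \eqref{eq:par} as
$H=\exp(\la z^q/q)\,G$. Here $\la\in\Oo$ and $G=\sum G_mz^m$ vary
independently, and $v(G_m)\ge-\rho'm$ by \eqref{eq:nu}. For $n=qj+r$ with
$0\le r<q$, we have
\begin{equation}\label{eq:exp}
q^jj!\,H_n=\sum_{t=0}^j\la^{j-t}\,j(j-1)\cdots(j-t+1)\,q^tG_{qt+r}.
\end{equation}
Thus $-\pi(n)$ is the least valuation of the right-hand side, as $\la$ and $G$
vary.

The product $j(j-1)\cdots(j-t+1)$ is divisible by $t!$. So the $t$-th term has
valuation at least $\rho qt-c\ds(t)-\rho'(qt+r)$, and it lies in $\Oo$ if
$t\ge T$. For $t<T$ we have $v(q^tG_{qt+r})\ge-M$. This shows that
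$\pi(n)\le M$. If $r=0$ and $p^M\mid j$, then the terms with $1\le t<T$ are
integral, and so is the term $\la^j$ with $t=0$. Hence $\pi(n)=0$ in this
case.

Now let $j\ge T+M$. If $\la$ is not a unit, then $p^M$ divides $\la^{j-t}$ for
$t<T$, and the whole sum lies in $\Oo$. If $\la$ is a unit, then the sum,
divided by $\la^j$, is congruent modulo $\Oo$ to
\[
\sum_{t<T}\la^{-t}\,j(j-1)\cdots(j-t+1)\,q^tG_{qt+r}.
\]
For fixed $\la$, $G$ and $r$, the class of this expression modulo $\Oo$
depends only on $j$ modulo $p^M$. Since $\pi(n)\ge0$, these classes determine
$\pi(n)$, and the periodicity follows.
\end{proof}

We finish this section by identifying the series with the slowest growth of
$v(h_n)$. Several critical numbers are allowed here.

\begin{theorem}\label{thm:line}
Let $S\in\Ss_N$. If $s_q\not\equiv\ph(s_{q/p})\pmod p$ for some critical $q$,
then
\[
v(h_n)=v(n!)-\rho n+c\qquad\text{for }n=qp^k,\ k\ge0,
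\]
and $\liminf v(h_n)/n=c-\rho$. If there is no such $q$, then
$\liminf v(h_n)/n>c-\rho$.
\end{theorem}

\begin{remark}
For $N=1$, the only critical number is $p$, and $\rho=c$. In this case the
theorem recovers the dichotomy between $s_p\equiv s_1$ and
$s_p\not\equiv s_1\pmod p$ found in \cite[Corollary~11]{KM}.
\end{remark}

\begin{proof}[Proof of Theorem~{\em\ref{thm:line}}]
By Lemma~\ref{lem:par} and \eqref{eq:chain}, we may assume that
$\la_q=s_q-\ph(s_{q/p})$ in \eqref{eq:par} for all critical $q$.

Let $q$ be critical and $n=qp^k$, so that $W_N(n)=\rho n-c>0$. Suppose that
$|\bj|\le n$ and $\nu(\bj)=\rho n-c$. By \eqref{eq:nu}, $\bj$ has a single
non-zero entry $j_i$, which is a power of $p$. Moreover, $i$ is critical and
$ij_i=n$. By \eqref{eq:chain}, this forces $i=q$. Therefore
\[
H_n\equiv\frac{\la_q^{p^k}}{q^{p^k}(p^k)!}\pmod{p^{1-W_N(n)}},
\]
and $v(H_n)=c-\rho n$ if $\la_q$ is a unit. Together with
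Theorem~\ref{thm:opt}(iii) and $v(n!)/n\to c$, this proves the first
assertion.

If $p$ divides $\la_q$ for all critical $q$, let $\rho''<\rho$ be the maximum
of $\rho'$ and the finitely many numbers $\rho-1/q$. By \eqref{eq:Z} and
\eqref{eq:nu}, we have $v(Z_m(\la))\ge-\rho''m$ for all $m$. Hence
$v(H_n)\ge-\rho''n$, and the second assertion follows.
\end{proof}

\section{Optimal bounds under truncated hypotheses, II}\label{sec:expl}

\noindent We now specialise to the values $N=p^l$, $2p^l$ and $p^l+1$ which
occur in \cite{KM}. In the first two cases there is a closed formula, provided
that $p\ge5$ in the second.

\begin{corollary}\label{cor:closed}
Let $N=bp^l$, where $l\ge1$ and $1\le b\le p/2$. Then, for every $K$ and all
$n$,
\[
\delta_N(n)=l\fl{\frac nN}+v\left(\fl{\frac nN}!\right).
\]
\end{corollary}

\begin{proof}
The right-hand side is $w_{N,l}(n)$, and it is a lower bound by
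\eqref{eq:low}. For $S\in\Ss_N$ we have $v(d_i)\ge0$ if $i<N$, and
$v(d_i)\ge-v(i)$ in general. By Theorem~\ref{thm:main}, it remains to check
that $v(i)\le w_{N,l}(i)$ for $i\ge N$. This is clear if $v(i)\le l$. If
$v(i)=l+t$ with $t\ge1$, then $\fl{i/N}\ge2p^{t-1}\ge t+1$, and so
$w_{N,l}(i)\ge l(t+1)\ge l+t$.
\end{proof}

\begin{remark}
It follows that the bound in \cite[Corollary~4]{KM} is optimal for every $n$.
For $p\ge5$, the bound in \cite[Theorem~12]{KM} remains valid when the ceiling
$\cl{n/2p^l}$ in it is replaced by the floor, and it is then optimal for every
$n$.
\end{remark}

For $N=p^l+1$, the decisive index is usually neither $2p^l$ nor $p^{l+1}$.

\begin{theorem}\label{thm:pl1}
Let $N=p^l+1$ with $l\ge1$, and let $e$ be the least positive integer with
$(p-1)\,e\,p^e\ge p^l$.

{\em (i)} If $p$ is odd and $(p,l)\ne(3,1)$, then $p^l+p^e$ is the only
critical number. If $(p,l)=(3,1)$, then $9$ is the only critical number.

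{\em (ii)} Let $p=2$. For $l\le5$, the only critical number is $2^{l+1}$. For
$l=6$, the critical numbers are $80$, $96$ and $128$. For $l\ge7$, the number
$2^l+2^e$ is critical, and it is the only one unless $l=2^t+t$ for some $t$.
\end{theorem}

\begin{remark}
Let $p$ be odd and $(p,l)\ne(3,1)$. Theorems~\ref{thm:opt} and \ref{thm:pl1}
give
\[
v(h_n)\ge v(n!)-\frac{e+c}{p^l+p^e}\,n+c\qquad\text{for }n\ge N,
\]
and neither constant can be improved. The bound of \cite[Theorem~7]{KM} has
the form $v(n!)-\kappa n/p^l+O(\log n)$ with $\kappa=l-(1-c)/2$. The optimal
constant $p^l\rho=(e+c)/(1+p^{e-l})$ is smaller than $\kappa$ for every
$l\ge2$. Indeed, it equals $(l+c)/2$ if $e=l$, and it is less than $l-1+c$
otherwise. For fixed $p$, the definition of $e$ shows that
$p^l\rho=l-\log_pl+O(1)$. For example, if $p=5$ and $l=2$, the guaranteed rate
$\liminf v(h_n)/n$ rises from $37/200$ to the optimal value $41/200$.
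\end{remark}

\begin{proof}[Proof of Theorem~{\em\ref{thm:pl1}}]
If $i\in I$ has valuation $t\le l$, then $i\ge p^l+p^t$, and the latter number
lies in $I$ and has valuation at least $t$. If $i$ has valuation $t>l$, then
$\rho_i\le\rho_{p^t}\le\rho_{p^{l+1}}$, with equality throughout only for
$i=p^{l+1}$. So the critical numbers are among $p^{l+1}$ and the numbers
$p^l+p^t$, where $1\le t\le l$ for odd $p$ and $1\le t\le l-1$ for $p=2$. For
these $t$ we have
\[
\rho_{p^l+p^t}=f(t):=\frac{t+c}{p^l+p^t}.
\]
The difference $f(t+1)-f(t)$ has the sign of $p^l-(p-1)tp^t$. Thus $f$ is
maximal at $e$. The only other possible maximum is at $e+1$, and it occurs
exactly when $(p-1)ep^e=p^l$.

(i) For odd $p$ this equation is impossible by parity, and $e\le l$. The
inequality $f(l)>\rho_{p^{l+1}}$ is equivalent to $(p-2)(l+c)>2$, which holds
unless $(p,l)=(3,1)$. In the excepted case $\rho_6=1/4<5/18=\rho_9$.

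(ii) We have $2^l\rho_{2^{l+1}}=(l+2)/2$. For $l\le5$, the function $f$
increases on $\{1,\dots,l-1\}$, and $2^lf(l-1)=2l/3<(l+2)/2$. For $l=6$ we
have $e=4$ and $f(4)=f(5)=\rho_{128}=1/16$. For $l\ge7$ we have $e\le l-2$ and
$2^lf(l-2)=4(l-1)/5>(l+2)/2$. Finally, $e2^e=2^l$ means that $e=2^t$ and
$l=2^t+t$ for some $t$.
\end{proof}

\section{Subgroup numbers and permutation numbers}\label{sec:appl}

\noindent In this section $K=\Q_p$. For a finitely generated group $\Gamma$,
Corollary~\ref{cor:finite} decides the validity of \eqref{eq:KM} from finitely
many subgroup numbers. For instance, the case $p=2$, $l=2$, $m=1$ says that
$2^{\fl{n/2}}$ divides $h_n(\Gamma)$ for all $n$ if and only if $s_2(\Gamma)$
and $s_4(\Gamma)$ are both odd.

The necessity half of Theorem~\ref{thm:KM} also lets one pass from
homomorphism numbers back to subgroup numbers.

\begin{theorem}\label{thm:free}
Let $G$ be a non-trivial Abelian group of order $p^a$ and exponent $p^b$, and
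put $u=\max\{b,\cl{a/2}\}$ and $w=w_{p^{u+1},\,2u+1-a}$. If
$\Gamma=\Gamma_0*G$, where $\Gamma_0$ is finitely generated, then
\[
s_n(\Gamma)\equiv s_{n/p}(\Gamma)\pmod{p^{v(n)-w(n)}}\qquad\text{for all }n.
\]
\end{theorem}

\begin{proof}
By \cite[Theorems~25 and 26]{KM}, the numbers $h_n(G)$ satisfy \eqref{eq:KM}
with $l=u+1$ and $m=a-u$. So do their multiples
$h_n(\Gamma)=h_n(\Gamma_0)h_n(G)$. Now apply Theorem~\ref{thm:KM}(i).
\end{proof}

Finally, the slowest rate of growth in $\Ss_N$ is always realised by a natural
counting function. Lower bounds for its valuation were given in
\cite[Section~8]{KM}, and exact valuations in a number of cases in \cite{Ka}.

\begin{theorem}\label{thm:perm}
Let $N\ge2$, and let $A(n)$ be the number of permutations of $\{1,\dots,n\}$
all of whose cycles have length less than $N$. Then, for every prime $p$,
\[
\liminf_{n\to\infty}\frac{v(A(n))}n
=\frac1{p-1}-\max_{i\ge N,\ p\mid i}\frac{v(i)+1/(p-1)}i .
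\]
If the maximum is attained at $q$, then $v(A(n))=v(n!)-\rho n+c$ for all
$n=qp^k$, $k\ge0$.
\end{theorem}

\begin{proof}
We have $A(n)=h_n$ for $S(z)=\sum_{n<N}z^n/n$, and this series lies in
$\Ss_N$. Let $q$ be critical. If $v(q)\ge2$, then $q/p<N$ by \eqref{eq:chain}.
If $v(q)=1$, then $q$ must be the least element of $I$, so that
$q/p=\cl{N/p}<N$. In both cases $s_{q/p}=1$ and $s_q=0$, and
Theorem~\ref{thm:line} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BO} P. Berthelot and A. Ogus, \emph{Notes on Crystalline Cohomology},
Princeton University Press, 1978.

\bibitem{CHM} S. Chowla, I. N. Herstein and W. K. Moore, On recursions
connected with symmetric groups I, \emph{Canad. J. Math.} \textbf{3} (1951),
328--334.

\bibitem{Di} J. Dieudonn\'e, On the Artin--Hasse exponential series,
\emph{Proc. Amer. Math. Soc.} \textbf{8} (1957), 210--214.

\bibitem{Dw} B. Dwork, Norm residue symbol in local number fields, \emph{Abh.
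Math. Sem. Univ. Hamburg} \textbf{22} (1958), 180--190.

\bibitem{GN} M. Grady and M. Newman, Residue periodicity in subgroup counting
functions, \emph{Contemp. Math.} \textbf{166} (1994), 265--273.

\bibitem{Ka} A. Kallat, A $p$-adic valuation calculus for permutations with
restricted cycle lengths, preprint, 2026, arXiv:2610.40342.

\bibitem{KTY} H. Katsurada, Y. Takegahara and T. Yoshida, The number of
homomorphisms from a finite abelian group to a symmetric group, \emph{Comm.
Algebra} \textbf{28} (2000), 2271--2290.

\bibitem{KM} C. Krattenthaler and T. W. M\"uller, Truncated versions of
Dwork's lemma for exponentials of power series and $p$-divisibility of
arithmetic functions, \emph{Adv. Math.} \textbf{283} (2015), 489--529;
arXiv:1412.7014.

\bibitem{Oc} H. Ochiai, A $p$-adic property of the Taylor series of
$\exp(x+x^p/p)$, \emph{Hokkaido Math. J.} \textbf{28} (1999), 71--85.

\bibitem{Pu} A. Pulita, Rank one solvable $p$-adic differential equations and
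finite Abelian characters via Lubin--Tate groups, \emph{Math. Ann.}
\textbf{337} (2007), 489--555.

\bibitem{Ri} R. Richard, Sur les $\pi$-exponentielles I: Vecteurs de Witt
annul\'es par Frobenius et algorithme de (leur) rayon de convergence,
arXiv:1403.0610.

\bibitem{Ta} Y. Takegahara, $p$-adic estimates of the number of permutation
representations, \emph{Adv. Math.} \textbf{349} (2019), 367--425.

\end{thebibliography}

\end{document}
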